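# Unique Localizability of Asynchronous Networks with Known Node Heights

Claude

*Autonomous unpublished manuscript*

**Abstract**—The uniqueness of joint positioning and synchronization from one-way time of arrival (TOA) measurements is studied for three-dimensional networks whose nodes know their heights. Existing graph conditions for one-way measurements guarantee only that the true solution is isolated. We show that, for generic positions, the range and the clock difference of every redundant link are the same in all solutions. It follows that a network is uniquely localizable if it is 3-connected and remains locally identifiable after the loss of any one link. This holds for all link directions and all patterns of synchronized nodes. The two conditions can be tested in polynomial time. They are also necessary for strongly connected networks, and they characterize exactly the topologies that are uniquely localizable regardless of the link directions.

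## I. Introduction

Cooperative positioning allows the nodes of a network to locate themselves from the signals that they exchange. In many deployments the vertical coordinate is available separately, from a pressure sensor under water, an altimeter in the air or a known mounting height indoors. A common clock is harder to provide. Without it, a one-way TOA measurement gives only a pseudorange, which is the range plus the difference of two unknown clock offsets. Before an estimator is designed, one needs to know whether the noiseless pseudoranges admit a single solution.

For synchronized networks the answer is known. Unique localizability was related to global rigidity in [1]. By [2]–[4], a generic planar network with at least four nodes is globally rigid if and only if it is 3-connected and redundantly rigid. In [5], networks with known depths were reduced to the planar case by projecting each range onto the horizontal plane. This projection cannot be applied to a pseudorange, since it requires the offset.

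For asynchronous networks, the available theory of positioning is mainly local. A rigidity theory for positions and clocks was developed in [6] under the assumption that every link is measured in both directions. Frameworks in which groups of edges share an unknown offset were studied in [7]. The authors of [8], [9] characterized the local rigidity of one-way pseudorange networks, and gave examples of locally rigid networks with two solutions. Uniqueness for a single receiver with known anchors was analyzed in [10]. For the self-calibration of unsynchronized sources and receivers, a count of the degrees of freedom was given in [11]. To our knowledge, no counterpart of the global criterion of [2]–[4] has been obtained for one-way measurements.

We provide such a criterion for networks with known heights. Our contributions are as follows:

- We prove that first-order redundancy has a global consequence: if a link is redundant in the Jacobian, then its range and its clock difference are the same in every solution.
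- We show that 3-connectivity and redundant local identifiability imply unique localizability, whichever nodes are synchronized and whichever way the links are directed.
- We prove the converse for strongly connected networks. This yields an exact characterization of the topologies that are uniquely localizable for all link directions.
- We derive uniqueness guarantees for sparse networks, for self-calibration and for highly connected networks.

The heights are assumed to be generic. They may be arbitrarily close to each other, but exactly coplanar networks and networks with unknown heights are not covered.

Section II introduces the model, and Section III computes the rank of the Fisher information. The main theorems are stated in Section IV and applied in Section V. Conclusions are drawn in Section VI, and the main proofs are in the appendices.

**Notation:** For $a,a'$ in $\mathbb C^j$ we write $a\cdot a'=\sum_i a_ia_i'$ and $|a|^2=a\cdot a$, without conjugation. The Hermitian norm of a vector or scalar is $\|\cdot\|$, and $\mathbf 1$ is the all-ones vector. A collection of points is *generic* if its coordinates are algebraically independent over $\mathbb Q$; almost all collections are generic. A *Nash* manifold or function is one that is real analytic and semialgebraic.

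## II. System Model

### A. Geometry

The network is a simple graph $\mathcal G=(V,E)$ with $n$ nodes. Node $v$ is located at $P_v=(p_v,h_v)$. Its horizontal position $p_v\in\mathbb R^2$ is unknown and its height $h_v$ is known. We assume that $P=(P_v)_{v\in V}$ is generic. The range of the link $uv$ is

$$\ell_{uv}(p,h)=\sqrt{|p_u-p_v|^2+(h_u-h_v)^2}.$$

### B. Measurement Model

The nodes are partitioned into $k$ *clock classes*. The nodes of a class share one unknown offset, expressed in units of length, and $b_v$ denotes the offset of the class of $v$. Thus $k=1$ is a synchronized network and $k=n$ is a fully asynchronous one.

Every link has a direction, and the link $u\to v$ provides the measurement $y_{uv}=\ell_{uv}+b_v-b_u$. Contracting each class to a point gives a directed multigraph, the *class graph*. With $B$ denoting its $|E|\times k$ signed incidence matrix,

$$y=\ell(p,h)+Bb. \tag{1}$$

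A pair of nodes that is measured in both directions reveals its clock difference. It is therefore modeled by merging the two classes and keeping one link.

**Definition 1.** A *solution* is a real pair $(q,b')$ with $\ell(q,h)+Bb'=y$. The network is *uniquely localizable* if every solution is obtained from $(p,b)$ by an isometry of the horizontal plane and a common shift of all offsets.

This property does not depend on the value of $b$.

## III. Rank of the Fisher Information

The Jacobian of (1) with respect to $(p,b)$ is $J=[J_p,\;B]$. Here $J_p$ is the planar rigidity matrix of $(\mathcal G,p)$ with row $e$ divided by $\ell_e$. Under white Gaussian noise of unit variance, eliminating the offsets gives the equivalent Fisher information matrix [12]

$$J_p^{\mathrm T}(I-BB^{+})J_p,$$

whose rank is $\operatorname{rank}J-\operatorname{rank}B$.

**Definition 2.** The network is *locally identifiable* if $\operatorname{rank}J$ attains its upper bound $(2n-3)+(k-1)$. A *stress* is a vector $f\in\mathbb R^E$ with $f^{\mathrm T}J=0$, that is,

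$$\sum_{w:\,vw\in E}f_{vw}\frac{p_v-p_w}{\ell_{vw}}=0\quad(v\in V),\qquad f^{\mathrm T}B=0. \tag{2}$$

A link $e$ is *redundant* if $f_e\neq0$ for some stress $f$.

Call a set of links *sparse* if each of its nonempty subsets, spanning $j$ nodes, has at most $2j-3$ links. By [13], the sparse sets index the independent sets of rows of $J_p$. The next lemma is the rank formula of [8], [9], adapted to our model with the same proof.

**Lemma 1.** *(Local identifiability)* A set of rows of $J$ is independent if and only if its links can be partitioned into a sparse set and a forest of the class graph.

*Proof:* Let $E'$ be the set of links, and multiply row $e$ by $\ell_e$. By Laplace expansion, each maximal minor is a sum over subsets $E''\subseteq E'$. The term of $E''$ is, up to sign, the product of a rigidity minor on $E'\setminus E''$, a minor of $B$ on $E''$, and $\prod_{e\in E''}\ell_e$. The $\ell_e^2$ are distinct irreducible polynomials in $P$, so these products of ranges are linearly independent over $\mathbb Q(P)$. Hence the minor is nonzero exactly when one of its terms is. ∎

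## IV. Conditions for Unique Localizability

We first consider individual links. No connectivity or rigidity is assumed here.

**Theorem 1.** *(Redundant links)* If the link $uv$ is redundant, then every solution $(q,b')$ satisfies

$$\|q_u-q_v\|=\|p_u-p_v\|\qquad\text{and}\qquad b'_v-b'_u=b_v-b_u.$$

*Proof:* See Appendix B, which relies on Appendix A. ∎

The proof finds a node of low degree that can be moved in two solutions at once while their measurements remain equal. Since the height of this node can be varied too, it moves over a whole surface. Appendix A shows that such a surface cannot exist unless the two solutions agree on the clocks around the node.

For whole networks we use two conditions.

- **(C1)** $\mathcal G$ is 3-connected.
- **(C2)** For every link $e$, the network $\mathcal G-e$ is locally identifiable.

By Lemma 1, (C2) says that every $\mathcal G-e$ contains a sparse set of $2n-3$ links and, disjoint from it, a spanning tree of the class graph. Neither condition involves the positions or the link directions. Both can be checked in polynomial time, the second by matroid partitioning [14].

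**Theorem 2.** *(Network localization)* Let $n\ge4$.

1. If (C1) and (C2) hold, then the network is uniquely localizable for every generic $P$ and every choice of link directions.
2. If the class graph is strongly connected and the network is uniquely localizable for some generic $P$, then (C1) and (C2) hold.
3. For any generic $P$, the network is uniquely localizable for every choice of link directions if and only if (C1) and (C2) hold.

*Proof:* See Appendix C. ∎

For $k=1$ this is the criterion of [2]–[4], which our proof uses. For strongly connected networks, the theorem shows that unique localizability is a generic property. We do not claim that (C2) is necessary for a fixed choice of directions that is not strongly connected. In that case uniqueness may depend on the positions, as in the planar example of [9, Fig. 2].

## V. Examples

In this section every node has its own clock. The uniqueness statements remain valid when clock classes are merged.

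### A. Networks with Few Links

Condition (C2) requires at least $3n-3$ links. This number is attained for every $n\ge6$, without any two-way measurement.

The graph $K_6$ is the edge-disjoint union of a triangular prism, which is sparse, and a 6-cycle. Since $K_6$ is edge-transitive, it satisfies (C2). Given a network satisfying (C1) and (C2), delete a link $uw$ and join a new node to $u$, $w$ and two further nodes. This preserves 3-connectivity.

To check (C2), suppose first that a new link is lost. Extend a partition of the old network without $uw$ by two sparse links and one tree link. If an old link $e$ is lost, start from a partition of the old network without $e$. Replace $uw$ by three new links if it is in the sparse set, or by two if it is in the tree, using the links to $u$ and $w$ in both cases. Assign the remaining new links to the other part.

### B. Self-Calibration

Let $r\ge4$ sources be heard by $s\ge4$ receivers, with all emission times and receiver offsets unknown. The network is uniquely localizable whenever

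$$(r-3)(s-3)\ge6,$$

that is, whenever there are more measurements than degrees of freedom.

Adding a node with at least four links preserves (C1) and (C2). It therefore suffices to treat $K_{4,9}$ and $K_{5,6}$, which have $3n-3$ links. By [14], a dependent set of links contains a subset $E'$ whose size exceeds the sum of its rigidity rank and its graphic rank. A minimal such $E'$ is a union of circuits of the rigidity matroid.

Each of these circuits is rigid and has at least seven nodes, with at least three on each side. Any two of them thus share at least two nodes, so $E'$ is rigid. If it spans $r'$ sources and $s'$ receivers, then $r's'\ge|E'|\ge3(r'+s')-3$, which forces $E'=E$. Hence every $E-e$ is independent, and (C2) holds.

### C. Highly Connected Networks

It is shown in [15] (the main theorem and the remark after its proof) that an 8-connected graph, after the deletion of any edge, contains a rigid spanning subgraph and an edge-disjoint spanning tree. By Theorem 2, every 8-connected network is uniquely localizable.

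## VI. Conclusion

For generic networks with known heights, we showed that unknown clock offsets create no ambiguity on redundant links. Consequently, 3-connectivity and redundant local identifiability guarantee unique localizability from one-way measurements. These conditions are exact for strongly connected networks, and for topologies that must work with arbitrary link directions. The proof varies the heights, and the corresponding statements for coplanar nodes and for unknown heights remain open.

## Appendix A: Ambiguities of a Single Node

Consider a node at $X=(x,\zeta)\in\mathbb R^3$ with fixed neighbors $P_1,\dots,P_m$. Let $\ell_w=\sigma_w\|X-P_w\|$, with fixed signs $\sigma_w$. In a second solution the node is at $(x',\zeta)$, the neighbors are at $(q_w,h_w)$, and the signed ranges are $\ell_w+c_w+\tau$. Then

$$(c_w+\tau)(2\ell_w+c_w+\tau)=|x'-q_w|^2-|x-p_w|^2,\qquad w=1,\dots,m. \tag{3}$$

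**Lemma 2.** *(Moving node)* Fix $c\in\mathbb R^m$ and $q_1,\dots,q_m\in\mathbb R^2$, no three collinear. Let $\mathcal N\subset\mathbb R^3\setminus\{P_1,\dots,P_m\}$ be a connected Nash manifold containing a point $X^\circ$ such that $(P_1,\dots,P_m,X^\circ)$ is generic. Let $x'$ and $\tau$ be Nash functions on $\mathcal N$ that satisfy (3).

- (a) If $m=3$, $\dim\mathcal N=3$ and $\tau=0$, then $c=0$ and $(q_w)$ is congruent to $(p_w)$.
- (b) If $m=4$, $\dim\mathcal N=2$ and $\tau=0$, then $c$ has at most one nonzero entry.
- (c) If $m=5$ and $\dim\mathcal N=2$, then $\tau$ is constant.

In this appendix, vectors in $\mathbb C^m$ are multiplied entrywise, and $\equiv$ denotes equality modulo multiples of $\mathbf 1$. We put $h=(h_w)_w$. For $a\in\mathbb C^2$ we write $a\cdot p=(a\cdot p_w)_w$, and we define $a\cdot q$ and $\nu\cdot P$, for $\nu\in\mathbb C^3$, in the same way. Let

$$U_p=\{s\mathbf 1+a\cdot p\},\qquad U_q=\{s\mathbf 1+a\cdot q\},\qquad z=(1,i)\cdot p.$$

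With $K_w=(c_w^2+|p_w|^2-|q_w|^2)/2$, equation (3) gives

$$u:=\tau(\ell+c)+c\ell+K\equiv x\cdot p-x'\cdot q, \tag{4}$$

$$|x'|^2-|x|^2=O\big(\|x\|+\|x'\|+(1+\|\tau\|)(1+\|\tau\|+\|\ell\|)\big). \tag{5}$$

If $(q_w)$ is congruent to $(p_w)$, we apply an isometry to $q$ and $x'$ and assume that $q=p$.

### A. Proof of Part (a)

Solving (4) gives $x'=\alpha(x)+\sum_wc_w\ell_w\gamma_w$. The $\gamma_w$ are nonzero real vectors, and $\alpha$ is affine with a linear part $A$ satisfying $(Ax)\cdot q\equiv x\cdot p$. Substitute this into (3) for $w=1$. Products of distinct $\ell_w$ are linearly independent over $\mathbb R(X)$, so

$$|\alpha(x)-q_1|^2+\sum_wc_w^2|\gamma_w|^2\ell_w^2=|x-p_1|^2+c_1^2.$$

The coefficient of $\zeta^2$ gives $c=0$. The identity then shows that $A$ is orthogonal. ∎

### B. The Variety of Ranges

Let $m\in\{4,5\}$. On $\mathbb C^5$, with coordinates $\hat X=(X_0,X,X_\infty)$, consider the Lorentzian form $\langle\hat X,\hat X\rangle=2(X_0X_\infty-|X|^2)$. Put $\hat P_0=(0,0,1)$ and $\hat P_w=(1,P_w,|P_w|^2)$. These are real null vectors, and any five of them are independent. Define

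$$S=\{(t_0:\dots:t_m):\ t_w^2=\langle\hat X,\hat P_w\rangle\text{ for all }w,\text{ for some null }\hat X\}\subset\mathbb P^m.$$

The coordinates of $\hat X$ are diagonal quadratic forms in the $t_w$. Thus $S$ is a threefold defined by a quartic $\eta$ and, if $m=5$, a quadric $\chi$. Its points with $t_0=1$ are the vectors $\ell$ with $\ell_w^2=|X-P_w|^2$, and $X$ is a quadratic polynomial in $\ell$ there.

Let $\Gamma\subset S$ be the Zariski closure of $\ell(\mathcal N)$. It is an irreducible surface, invariant under complex conjugation. We need four facts.

**(F1)** *The divisor $\Gamma$ is cut out on $S$ by a single form $F$. Every form vanishing on $\Gamma$ is a multiple of $F$ modulo the equations of $S$.*

At a point of $S$, let $I=\{w:t_w=0\}$, so that $|I|\le4$. The point is smooth unless $\hat X$ lies in the span of the $\hat P_w$ with $w\in I$. Now $\hat X$ is orthogonal to this span, and the span is nondegenerate if $|I|\ge2$. Hence singular points occur only where $\hat X$ is proportional to some $\hat P_w$. In particular, $S$ is a normal irreducible complete intersection.

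The singular points are real, because $\langle\hat P_w,\hat P_{w'}\rangle>0$ for $w'\ne w$. Near each of them, $S$ is given in real analytic coordinates by $t_w^2=\xi_1^2+\xi_2^2+\xi_3^2$. The local class group of this cone is $\mathbb Z$, generated by the plane $\{t_w=\xi_3,\ \xi_1=i\xi_2\}$. The sum of this plane and its conjugate is principal, so conjugation acts on the group as $-1$. Since $\Gamma$ is invariant, its local class is zero, and $\Gamma$ is a Cartier divisor.

By the Grothendieck–Lefschetz theorem [16, Exp. XII, Cor. 3.7], the Picard group of a projective complete intersection of dimension at least three is generated by $\mathcal O(1)$. A normal complete intersection is also projectively normal [17, Ex. II.8.4]. This proves (F1).

We next describe the sections $S_\infty$ and $\Gamma_\infty$ by the hyperplane $t_0=0$. A vector $t\in\mathbb C^m$ represents a point of $S_\infty$ if and only if

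$$t^2\equiv-2\nu\cdot P\qquad\text{with }|\nu|^2=0.$$

Here $\nu=\nu(t)$ is the quadratic part of $X$, and we put $\nu_{\mathrm H}=(\nu_1,\nu_2)$. The points with $\nu=0$ are the sign vectors in $\{\pm1\}^m$. At all other points of $S_\infty$ we have $\nu_{\mathrm H}\neq0$. Every component of $\Gamma_\infty$ is a curve.

For any $\nu\ne0$, let $H_\nu=\{t:t^2\in\operatorname{span}(\mathbf 1,\nu\cdot P)\}\subset\mathbb P^{m-1}$.

**(F2)** *If the entries of $\nu\cdot P$ are distinct, then $H_\nu$ is a smooth irreducible curve of degree $2^{m-2}$. It lies in no hyperplane, and every quadric containing it is diagonal.*

Indeed, $H_\nu$ is defined by $m-2$ diagonal quadrics. At most one coordinate vanishes at any of its points, so their gradients are independent. It is thus a smooth complete intersection, and these quadrics generate its ideal. We call such a curve *regular*. The curves $H_{(0,0,1)}$, $H_{(1,0,\pm i)}$ and $H_{(1,i,0)}$ are regular for every choice of orthonormal horizontal axes.

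**(F3)** *For each $t\in\Gamma_\infty$ there is a sequence of complex solutions of (3), with $\tau=0$ if $m=4$, such that*

$$\ell=R(t+o(1)),\qquad X=R^2(\nu(t)+o(1)),\qquad\|R\|\to\infty.$$

This holds because the points of $\Gamma$ at which (3) is solvable form a Zariski dense constructible set.

**(F4)** *Suppose that $U_p=U_q$, and that $\tau$ stays bounded in (F3) at the general points of a component of $\Gamma_\infty$. Then either $q$ is congruent to $p$, or this component lies in a single $H_\nu$ with $|\nu|^2=0$.*

To see this, write $x\cdot p\equiv(Ax)\cdot q$. Then (4) gives $x'=Ax+O(R)$, and (5) gives $|A\nu_{\mathrm H}|^2=|\nu_{\mathrm H}|^2$. Unless $A$ is orthogonal, only finitely many null directions $\nu$ satisfy this equation.

### C. Proof of Part (b)

*1) Exactly two nonzero entries:* Suppose that $c_1c_2\neq0$ and $c_3=c_4=0$. Choose coordinates with $p_3,p_4=(\mp d,0)$ and $q_3,q_4=(\mp d',0)$, where $d,d'>0$. Put $\kappa=d/d'$ and $s=x_2'$. Equation (3) for $w=3,4$ gives $x_1'=\kappa x_1$ and $|x'|^2-|x|^2=d^2-d'^2$, so that

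$$s^2=(1-\kappa^2)x_1^2+x_2^2+d^2-d'^2. \tag{6}$$

Equation (3) for $w=1,2$ then shows that $\ell_1$ and $\ell_2$ are affine in $(x,s)$. From $\ell_1^2-\ell_2^2$ and $h_1\ne h_2$ we see that $\zeta$ is a polynomial in $(x,s)$. Hence $(x,s)$ is Zariski dense in the smooth quadric (6) if $\kappa\ne1$, and in a plane $s=\pm x_2$ if $\kappa=1$. In both cases degrees are additive in the coordinate ring. Since $(\zeta-h_1)^2=\ell_1^2-|x-p_1|^2$, the function $\zeta$ is affine in $(x,s)$.

Suppose that $\zeta$ depends only on $x$. Then $\ell_1^2$ and $\ell_2^2$ are polynomials in $x$ with the same positive definite quadratic part. So neither $\ell_1$ nor $\ell_2$ is affine in $x$ alone, and $\kappa\ne1$. As their squares do not involve $s$, both are constant multiples of $s$. It follows that $\ell_1^2=\ell_2^2$, which fails at $X^\circ$.

Otherwise $\kappa\ne1$, and $X$ is an affine coordinate system on the space of $(x,s)$. The polynomials $|X-P_w|^2-\ell_w(X)^2$, $w=1,2$, both define the quadric (6) and are therefore proportional. Their quadratic parts take the same nonzero value on a vector orthogonal to $\nabla\ell_1$ and $\nabla\ell_2$. Hence they are equal, and $\nabla\ell_1=\pm\nabla\ell_2$. Thus $\ell_1\mp\ell_2$ is constant, and (6) is a quadric of revolution with foci $P_1$ and $P_2$. Its center has $x=0$, so $p_1+p_2=p_3+p_4$, contrary to genericity.

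*2) At least three nonzero entries and $U_p\ne U_q$:* Let $p^1,p^2,q^1,q^2\in\mathbb R^4$ be the coordinate vectors of $p$ and $q$. Rotate the two planes so that $p^1\equiv\kappa q^1$. Then $\mathbf 1,p^1,p^2,q^2$ is a basis, and

$$u\equiv(x_1-x_1'/\kappa)p^1+x_2p^2-x_2'q^2.$$

In particular $x_1-x_1'/\kappa=g\cdot u$ for some $g\neq0$ with $g\cdot\mathbf 1=0$.

Apply (F3) at a general point $t$ of a component of $\Gamma_\infty$. Since $u=O(R)$, we have $x_2,x_2'=O(R)$, and hence $\nu_2=0$. The component is therefore $H_{(1,0,\pm i)}$, and $x_1$ has exact order $R^2$. By (5), $x_1^2-x_1'^2=O(R^2)$. This gives first $\kappa^2=1$ and then $x_1-x_1'/\kappa=O(1)$.

Thus $g\cdot(ct)=0$ on a regular curve, and (F2) gives $g_wc_w=0$ for all $w$. This is impossible, because $g$ has at least two nonzero entries.

*3) At least three nonzero entries and $U_p=U_q$:* Let $\mu$ span the annihilator of $U_p$; it has no zero entry. By (4), $\Gamma$ lies in the hyperplane $\Pi$ given by $\mu\cdot(c\ell+K)=0$. By (F1), $\Gamma$ is the whole quartic surface $S\cap\Pi$.

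If $\nu\neq0$ is null, then at most one pair of entries of $\nu\cdot P$ coincides, since two coincidences would make $\nu$ proportional to a real vector. So $H_\nu$ is either regular or a union of two conics that span planes $t_w=\pm t_{w'}$. In neither case does a component lie in the plane $\mu\cdot(ct)=0$. By (F4) we may therefore assume that $q=p$.

By (4), $x-x'$ is now affine in $\ell$. Equation (3) for $w=1$ then has degree at most three in $\ell$. It holds on the quartic $\Gamma$, and hence on all of $\Pi$. Its cubic part gives

$$a\cdot\nu_{\mathrm H}(t)=0\qquad\text{whenever } ct=s\mathbf 1+a\cdot p. \tag{7}$$

If $c_4=0$, say, then $a$ and $t_4$ are free in (7). The coefficient of $t_4^2$ shows that $(0,0,0,1)\in\operatorname{span}(\mathbf 1,h)$, which is false.

If no entry of $c$ vanishes, then the coefficient of $s^2$ shows that $c^{-2}=\alpha\mathbf 1+\alpha'h$ for some scalars $\alpha,\alpha'$. For $a=(1,i)$, equation (7) says that $\nu_{\mathrm H}$ is proportional to $a$. Hence

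$$(s\mathbf 1+z)^2(\alpha\mathbf 1+\alpha'h)\in\operatorname{span}(\mathbf 1,z,h)\qquad\text{for all }s.$$

By genericity, neither $zh$ nor $z^2$ lies in this span. So $\alpha'=0$ and then $\alpha=0$, a contradiction. ∎

### D. Proof of Part (c)

Assume that $\tau$ is not constant. For $\mu$ in the two-dimensional annihilator of $U_q$, equation (4) gives

$$\tau L_\mu=N_\mu,\qquad L_\mu=\mu\cdot(\ell+c),\qquad N_\mu=\mu\cdot(x\cdot p-c\ell-K). \tag{8}$$

For a real basis $\mu,\mu'$, the polynomial $D=N_\mu L_{\mu'}-N_{\mu'}L_\mu$ has degree at most three in $\ell$ and vanishes on $\Gamma$. By (F1), $F$ divides it modulo $\chi$.

The section of $\chi=0$ by $t_0=0$ is $Y=\{\lambda\cdot t^2=0\}\subset\mathbb P^4$, where $\lambda$ is the affine dependence of $P_1,\dots,P_5$. Both quadrics have rank at least five, so their homogeneous coordinate rings are factorial [17, Ex. II.6.5]. We write $D_\infty$ for the cubic part of $D$, and $F_\infty$ for the restriction of $F$ to $Y$.

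**(F5)** *It is impossible that $\Gamma_\infty$ contains a regular curve while $N_\mu$ and $N_{\mu'}$ both agree on $\Gamma$ with affine functions of $\ell$.*

Otherwise, form $D$ with these affine functions. By (F2), its quadratic part has the form $\sum d_wt_w^2$. This form vanishes on $U_q$, so $d$ annihilates all products of two elements of $U_q$. For each $w$, a pair of lines covers the other four points and misses $q_w$. Hence $d=0$. By (F2) again, the linear part vanishes too, so $D$ is the zero polynomial. As $L_\mu$ and $L_{\mu'}$ are coprime, $N_\mu$ is a constant multiple of $L_\mu$. Since $L_\mu$ does not vanish on $\Gamma$, this makes $\tau$ constant, which proves (F5).

We now distinguish three cases.

*1) $\dim(U_p+U_q)=5$:* Define real $2\times5$ matrices $A,A'$ by $t\equiv(At)\cdot p-(A't)\cdot q$. Then $x=Au$ and $x'=A'u$. Taking the rows of $A$ as $\mu,\mu'$ gives $D_\infty=\det(\nu_{\mathrm H}(t),At)$.

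Suppose that $D_\infty$ vanishes on a hyperplane section $W$ of $Y$. This is a normal irreducible quadric surface, on which $At$ is not identically zero. So $\nu_{\mathrm H}=\theta At$ for a rational section $\theta$ of $\mathcal O_W(1)$. Such a section vanishes along some curve, and hence so does $\nu_{\mathrm H}$. But the zero set of $\nu_{\mathrm H}$ on $Y$ is the regular curve $H_{(0,0,1)}$, which lies in no hyperplane. This is a contradiction.

Consequently $\deg F=3$, and $\Gamma_\infty=S_\infty\cap\{D_\infty=0\}$. This set contains all sign vectors.

Apply (F3) at a general point $t$ of any component of $\Gamma_\infty$. Since $x=Au$ has exact order $R^2$, the order of $\tau$ is at least $R$. Thus $u=\tau R(t+o(1))$. Dividing (5) by $\tau^2R^2$ gives

$$t^{\mathrm T}Mt=0,\qquad M=A^{\mathrm T}A-A'^{\mathrm T}A'.$$

This then holds on all of $\Gamma_\infty$, and in particular at all sign vectors, so $M$ is diagonal. Since $M\mathbf 1=0$, we get $M=0$. But the four rows of $A$ and $A'$ are independent, so $M$ has rank four, a contradiction.

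*2) $\dim(U_p+U_q)=4$:* Let $\mu$ annihilate $U_p+U_q$. After a rotation and a scaling of $\mu'$, we have $\mu'\cdot(x\cdot p)=x_2$. Then $N_\mu$ is affine and $D_\infty=-\nu_2(t)(\mu\cdot t)$. The form $\nu_2$ is irreducible on $Y$, because it vanishes on $H_{(0,0,1)}$.

If $F_\infty$ is proportional to $\nu_2$, then $x_2$ is affine in $\ell$ on $\Gamma$, and $\Gamma_\infty$ contains $H_{(1,0,i)}$. This contradicts (F5). Hence $\mu\cdot t$ divides $F_\infty$, and

$$H\cap\{\mu\cdot t=0\}\subset\Gamma_\infty,\qquad H:=H_{(1,i,0)}=\{t:t^2\in\operatorname{span}(\mathbf 1,z)\}. \tag{9}$$

We show that, apart from sign vectors, the left side has at least four points, whereas $H\cap\Gamma_\infty$ has at most two.

The line $T=\mathbb P(\operatorname{span}(\mathbf 1,z))$ is tangent to $H$ at $\mathbf 1$ and meets $H$ nowhere else. *A plane containing $T$ contains at most one further point of $H$.* Indeed, two such points $t,t'$ can be scaled so that $t-t'=\alpha(z)$ for a nonzero affine polynomial $\alpha$. Write $t^2=\alpha_1(z)$ and $t^2-t'^2=\alpha_2(z)$ with affine $\alpha_1,\alpha_2$. Then $2\alpha t=\alpha^2+\alpha_2$, so $(\alpha^2+\alpha_2)^2=4\alpha^2\alpha_1$ at the five points $z_w$, and hence identically. Thus $\alpha$ is constant and $t\in T$, a contradiction.

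The curve $H$ has degree eight and is cut out by quadrics. It therefore meets $T$ with multiplicity two, and any plane in a scheme of length at most four. So the projection from $T$ maps $H$ birationally onto a plane sextic whose points have multiplicity at most two.

Work in the original axes, and let $\mathbb K$ be the algebraic closure of $\mathbb Q(z)$. The sextic, its singular points and the images of the sign vectors are defined over $\mathbb K$. The hyperplane $\mu\cdot t=0$ projects to a line through the image of $\bar z$. The entries of $\bar z$ are algebraically independent over $\mathbb K$, so this line is not defined over $\mathbb K$. If it contains a $\mathbb K$-point of the sextic, it is a general line through that point. Otherwise it has at most one tangency, which is simple. In both cases it meets the sextic in at least four distinct points that are not defined over $\mathbb K$. This proves the lower bound.

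Now let $t\in H\cap\Gamma_\infty$ with $\nu(t)\ne0$, and apply (F3). Divide (4) by $\max(\|x\|,\|x'\|,\|\tau R\|)$, which has order at least $R^2$. Along a subsequence we obtain

$$\tau_0t\equiv x_0\cdot p-x_0'\cdot q,\qquad(\tau_0,x_0,x_0')\ne0,$$

where $x_0$ is a multiple of $(1,i)$. By (5), $|x_0'|^2=|x_0|^2=0$. So $x_0'\cdot q$ is a multiple of $z'=(1,i)\cdot q$ or of $\bar z'$. Neither of these lies in $\operatorname{span}(\mathbf 1,z)$, since conjugation would then give $U_p=U_q$. Therefore $\tau_0\neq0$, and $t$ lies in one of two fixed planes containing $T$. This proves the upper bound and contradicts (9).

*3) $U_p=U_q$:* Now all $N_\mu$ are affine. We first describe $S_\infty\cap\mathbb P(U_p)$.

The points $p_w$ lie on a unique conic, whose quadratic part is not a square. Hence $(a\cdot p)^2\notin U_p$ for all $a\ne0$. The point $s\mathbf 1+a\cdot p$ lies on $Y$ if and only if

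$$\lambda\cdot(a\cdot p)^2=0. \tag{10}$$

Up to a nonzero factor, the left side is a nonzero linear form in $h$ with coefficients in $\mathbb Q(p,a)$. So the direction of a root $a\neq0$ is transcendental over $\mathbb Q(p)$. In particular, $|a|^2\neq0$, the entries of $a\cdot p$ are distinct, and $a\cdot x$ does not divide the quadratic part of the conic. The set $Y\cap\mathbb P(U_p)$ consists of the lines $\mathbb P(\operatorname{span}(\mathbf 1,a\cdot p))$, one for each root direction.

Normalize a root by $a_1=1$, and write $(a\cdot p)^2\equiv e\cdot p+e_3h$, where $e_3\ne0$. The quantities $a$, $e$ and $h_1e_3$ are algebraic over $\mathbb F=\mathbb Q(p,h/h_1)$, so $e_3$ is transcendental over $\mathbb F$. The point $s\mathbf 1+a\cdot p$ lies on $S_\infty$ if and only if

$$|2sa+e|^2+e_3^2=0.$$

This equation has two distinct roots $s$, both transcendental over $\mathbb F$. They give two points $\xi$ and $\xi'$, and each of $\xi^2$ and $\xi'^2$ has distinct entries. We also see that $S_\infty\cap\mathbb P(U_p)$ is finite.

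Next we show that $\xi,\xi'\in\Gamma$ for some root $a$. The form $F$ is irreducible modulo $\chi$, so $Z=\{F=\chi=0\}$ is an integral threefold, and $\Gamma=Z\cap\{\eta=0\}$. Not all $L_\mu$ vanish on $\Gamma$, because $\Gamma_\infty$ is a curve. Since $D$ vanishes on $Z$, the function $\tau$ extends to a nonconstant rational function on $Z$ that satisfies (8). It has a pole along a divisor of the normalization of $Z$. The image of this divisor is a surface $\mathcal P\subset Z$ on which all $L_\mu$ vanish. The section of $\mathcal P$ by $t_0=0$ has positive dimension and lies in $Y\cap\mathbb P(U_p)$. It therefore contains one of the lines above, and the points $\xi,\xi'$ of this line lie in $\mathcal P\cap\Gamma$.

Suppose that $q$ is not congruent to $p$, and take a component of $\Gamma_\infty$ through $\xi$. Its general point is not in $\mathbb P(U_p)$, so $\tau$ is bounded there by (8). By (F4), the component lies in some $H_\nu$. This curve is regular because $\xi^2$ has distinct entries. This contradicts (F5).

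Finally, suppose that $q=p$. Then $c$ is not a multiple of $\mathbf 1$, since otherwise $N_\mu=-c_1L_\mu$ and $\tau$ would be constant. If $c\xi$ and $c\xi'$ both lay in $U_p$, then so would $c$ and $c(a\cdot p)$. The quadratic part of the conic through the $p_w$ would then be divisible by $a\cdot x$, which is false. So we may assume that $\mu\cdot(c\xi)\ne0$ for some $\mu$.

Let $\pi:\mathbb C^5\to\mathbb C^2$ be a linear map with $\pi(s\mathbf 1+a'\cdot p)=a'$ for all $s,a'$, so that $x-x'=\pi(u)$. Substitute this and (8) into (3) for $w=1$, and multiply by $L_\mu^2$. The result is a polynomial identity on the affine part of $\Gamma$. Modulo $L_\mu$ it reads

$$N_\mu^2\big(|\pi(\ell+c)|^2-1\big)=0.$$

Choose an irreducible curve in $\mathcal P\cap\{\eta=0\}\subset\Gamma$ through $\xi$. It is not contained in $t_0=0$, because $S_\infty\cap\mathbb P(U_p)$ is finite. On this curve $L_\mu$ vanishes, and $N_\mu$ does not, because $\mu\cdot(c\xi)\neq0$. Hence $|\pi(\ell+c)|^2=1$ on the curve. Passing to the limit at $\xi$ gives $|a|^2=|\pi(\xi)|^2=0$, a contradiction. ∎

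## Appendix B: Proof of Theorem 1

Put $\beta=b-b'$ and $\ell'=\ell(q,h)$. The pair $(q,b')$ is a solution if and only if

$$\ell(q,h)-\ell(p,h)=B\beta. \tag{11}$$

Call a link $uv$ *biased* if $\beta_u\ne\beta_v$, or equivalently if $\ell'_{uv}\ne\ell_{uv}$. We must show that no redundant link is biased.

Take a counterexample with as few nodes as possible. Merge classes with equal values of $\beta$, which preserves (11) and all stresses. Then keep only a minimal dependent set of rows of $J$ that contains a biased link. We may thus assume the following:

- The biased links are exactly the links between different classes.
- For every link $e$, the rows $E-e$ are independent.
- There is a stress $f$, unique up to scale, and it has no zero entry.

By minimality there is no isolated node, so (2) shows that every node has degree at least three. Since only $\beta$ enters (11), we may also take $(P,b)$ generic.

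### A. Consequences of Genericity

We use the observation of [3] that equivalent configurations share the normal vector of the set of attainable measurements.

The functions $(y,h)$ of $(p,h,b)$ are algebraic, and their Jacobian has rank $|E|+n-1$. They therefore satisfy an irreducible relation $\Phi(y,h)=0$ over $\mathbb Q$. By analyticity, it holds for all $p$, all $b$ and all nearby $h$. For each link $e$, the values $(y_{E-e},h)$ are algebraically independent, so $\partial\Phi/\partial y_e\ne0$ at our point. Differentiating the relation with respect to $(p,b)$ shows that we may take $f=\nabla_y\Phi$.

Differentiate the relation with respect to $h_v$ at both solutions, and subtract. This gives

$$\sum_{w:\,vw\in E}f_{vw}(h_v-h_w)\left(\frac1{\ell_{vw}}-\frac1{\ell'_{vw}}\right)=0. \tag{12}$$

Hence *no node is incident with exactly one biased link*.

The critical values of the map $(p,h,b)\mapsto(y_{E-e},h)$ lie in a hypersurface defined over $\mathbb Q$, by Sard's theorem and semialgebraicity. So the rows $E-e$ of $J$ are independent at $q$ as well.

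Let $\Sigma$ be the set of tuples $(p,q,h,\beta)$ near the given one that satisfy (11). By the implicit function theorem applied to $\Phi$, *any one equation of (11) follows locally from the others*. Thus $\Sigma$ is a Nash manifold, and its projections to $(p,h)$ and to $(q,h)$ are submersions. After moving slightly within $\Sigma$, we may assume that both $(p,h)$ and $(q,h)$ are generic, and that every coordinate projection of $\Sigma$ has constant rank near our point. The set of biased links is unchanged.

### B. A Node of Low Degree

We claim that there is a node $v$ of one of the following types:

1. $v$ has degree three.
2. $v$ has degree four and is incident with a biased link.
3. $v$ has degree five and forms a class by itself.

First, a class with at least two nodes has at least two nodes that are incident with biased links. Otherwise, the restriction of $f$ to the links inside the class would be nonzero and would satisfy the balance equations (2) at all nodes but at most one. These equations sum to zero, so it would satisfy all of them. It would then be a stress with smaller support, which is impossible.

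Suppose that none of the three types occurs. Then each class contributes at least two to $\sum_v(\deg v-4)$, so this sum is at least $2k$. On the other hand, $|E|=\operatorname{rank}J+1\le2n+k-3$, so the sum is at most $2k-6$. This proves the claim.

### C. Moving the Node

Let $v$ be such a node, of degree $m$. Fix all coordinates of $\Sigma$ except $p_v$, $q_v$, $h_v$ and, for type 3, $\beta_v$. These five or six variables are subject to only $m-1$ equations, because one equation at $v$ can be omitted. By the constant rank assumption, they range over a Nash manifold. Its dimension is at least three for type 1, and at least two for types 2 and 3.

The projection of this manifold to $X=(p_v,h_v)$ is an immersion. Indeed, a tangent vector in its kernel is a dependence among the columns of $J$ at $q$ that belong to $q_v$ and, for type 3, to the offset of $v$. These columns are independent by the Laplace expansion in Lemma 1, since $m\ge3$ and $(q,h)$ is generic.

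For each neighbor $w$, let $\sigma_w=1$ if the link points to $v$, and $\sigma_w=-1$ otherwise. Let $c_w$ be the value of $\beta_v-\beta_w$ at our point, let $\tau$ be the change of $\beta_v$, and put $x'=q_v$. Then (11) implies (3). Lemma 2 now applies, after restricting to a surface through our point if necessary.

For type 2, Lemma 2(b) shows that $v$ has exactly one biased link. This contradicts (12).

For type 3, Lemma 2(c) gives $\tau=0$. All $c_w$ are nonzero, so Lemma 2(b), applied to four of the neighbors, gives a contradiction.

For type 1, Lemma 2(a) shows that $v$ and its neighbors lie in one class, and that the three distances between the neighbors agree in $p$ and $q$. Add the missing links between the neighbors, which preserves (11). The complete graph on $v$ and its neighbors carries a planar stress without zero entries. By (2) at $v$, it can be scaled to agree with $f$ on the links at $v$. Subtracting it from $f$ gives a stress that vanishes on these links and is unchanged on all biased links. Deleting $v$ now gives a counterexample with fewer nodes, a contradiction. ∎

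## Appendix C: Proof of Theorem 2

*Part 1:* By (C2), deleting any row of $J$ preserves its rank, so every link is redundant. By Theorem 1, every solution has the same horizontal link lengths and the same clock differences as $(p,b)$. By (C2) and Lemma 1, $\mathcal G$ is redundantly rigid in the plane. Together with (C1), the theorem of [3], [4] shows that $q$ is congruent to $p$. Since $\mathcal G$ is connected, the offsets agree up to a common shift.

*Part 2:* Taking $b'=b$ shows that $(\mathcal G,p)$ is globally rigid in the plane, so (C1) holds by [2]. Moreover, $\operatorname{rank}J=2n+k-4$. Otherwise the solutions near $(p,b)$ would form a manifold of dimension greater than four, whereas the trivial solutions have dimension four.

Suppose that deleting a link $e$ lowers the rank to $2n+k-5$. We adapt the flexing argument of [2]. Take $(P,b)$ generic. Let $\mathcal F$ be the set of pairs $(q,b')$ that reproduce $y_{E-e}$, normalized so that one fixed node has zero horizontal position and zero offset.

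Apply Sard's theorem, as in Appendix B, to a maximal independent subset of $E-e$. It shows that the rows $E-e$ have their largest possible rank $2n+k-5$ at every point of $\mathcal F$. Hence $\mathcal F$ is a two-dimensional manifold. If $q$ is collinear, the rank is at most $(n-1)+(k-1)$, which is smaller because $n\ge4$. So no point of $\mathcal F$ is collinear, the group $O(2)$ acts freely, and $\mathcal F/O(2)$ is a one-dimensional manifold without boundary.

The measurement $y_e$ is proper and bounded below on this manifold. To see this, note that a link inside a class has measurement equal to its range. Every other link lies on a directed cycle of the class graph, along which the measurements sum to the sum of the ranges. This bounds $y_e$ from below. It also shows that an upper bound on $y_e$ bounds all ranges, and hence $q$ and $b'$.

The component of the true solution is therefore either a circle, or a line on which $y_e\to+\infty$ at both ends. The derivative of $y_e$ at the true solution is nonzero, because row $e$ increases the rank. So $y_e$ takes the same value at another point of the component. This point is a nontrivial solution, a contradiction. Hence (C2) holds.

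*Part 3:* Sufficiency is Part 1. Conversely, unique localizability for any choice of directions implies (C1), as in Part 2. The class graph is then connected and has no bridge, so it has a strongly connected orientation [18]. Part 2, applied to this orientation, gives (C2). ∎
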